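\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Radiation Linewidth of a Long Josephson Junction:\\
a Length-Independent Floor and a Flux-Flow Formula without Fitting Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radiation linewidth of a long Josephson junction is derived from the
sine-Gordon equation with thermal noise. At any temperature, damping and fluxon
density, it is bounded below by a quantity that is set by the magnetic tuning
slope and does not decrease with the junction length. For a dense fluxon chain
with sufficiently damped cavity waves, the weak-noise linewidth equals the
lumped value times $(P/2)\coth(P/2)$, where $P$ is the ratio of the
differential resistances with respect to field and to bias. The error of this
formula is bounded uniformly in the length. The broadening arises because the
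phase sensitivity concentrates at the edge where the fluxons enter.
\end{abstract}

\maketitle

A long Josephson junction in a magnetic field $H$ is an oscillator with two
controls. The field sets the density of a chain of fluxons, and the bias current
$I$ pushes the chain from one edge to the other, where it radiates at
$f=V/\Phi_0$. The voltage $V$ therefore has two slopes,
$R_D=\partial V/\partial I$ and $R_H=\partial V/\partial(WH)$, with $W$ the
junction width. Both have the dimension of resistance.

In a lumped junction only the first slope matters. Thermal noise gives a line of
full width \cite{Dahm}
\begin{equation}
\delta f_0=\frac{4\pi k_BT}{\Phi_0^2}\frac{R_D^2}{R_S},\qquad R_S=V/I .
\label{lumped}
\end{equation}
At fixed current density and voltage, and a fixed shape of the current-voltage
curve, this falls as the inverse of the length $L$.

Measured flux-flow lines are broader \cite{Kosh95}. Golubov, Malomed and Ustinov
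\cite{GMU} attributed the excess to deformations of the chain and obtained a
term proportional to $\sqrt{TL}$. That term measures the r.m.s.\ excursion of
the instantaneous frequency rather than the spectral width \cite{Pank02}.
Betenev and Kurin \cite{BK} found a Lorentzian line of width proportional to $T$
in a particle model of an infinite chain. Salerno, Samuelsen and Yulin
\cite{SSY} proposed that Eq.~(\ref{lumped}) is universal, and Lin and Koshelev
\cite{LK} recovered it near a cavity resonance. The description that fits
experiment replaces $R_D$ by $R_D+\sigma R_H$ \cite{Kosh01,Pank02,Mygind}. It
postulates a conversion of bias noise into field noise, and $\sigma$ is fitted.
Pankratov's simulations \cite{Pank07} required $\sigma\neq0$ even without field
noise, and gave a linewidth nearly independent of $L$. To our knowledge neither
observation has been derived from the sine-Gordon equation.

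In this paper we derive the role of $R_H$ from the intrinsic noise alone. We
first prove a nonperturbative lower bound, Eqs.~(\ref{floor}) and
(\ref{mixed}). We then calculate the weak-noise linewidth of a dense chain,
Eq.~(\ref{main}), and establish the stability of the state to which it refers.
The bound uses the Cauchy--Schwarz argument behind fluctuation-response
inequalities \cite{DS}; the added step converts a boundary perturbation into a
bulk force. The formula uses the standard adjoint-mode theory of phase noise
\cite{Demir}. That a localized adjoint mode limits the precision of an extended
oscillator is known for networks of phase oscillators \cite{Masuda,Cross}.

We begin with the model. Length and time are measured in units of the Josephson
length $\lambda_J$ and the inverse plasma frequency $\omega_p^{-1}$. On $0<x<L$,
\begin{equation}
\phi_{tt}+\alpha\phi_t-\phi_{xx}-\beta\phi_{xxt}+\sin\phi
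=\gamma+\sqrt{2\alpha\Theta}\,n_1+\sqrt{2\beta\Theta}\,\partial_xn_2 .
\label{sg}
\end{equation}
Here $\gamma$ is the bias, $\alpha>0$ the quasiparticle loss, $\beta\ge0$ the
surface loss, and $n_{1,2}$ are independent unit space-time white noises. The
temperature is $\Theta=8k_BT/E_0$, where $E_0=8\hbar J_cW\lambda_J/2e$. At both
ends the longitudinal current $\phi_x+\beta\phi_{xt}+\sqrt{2\beta\Theta}\,n_2$
equals $h=H/J_c\lambda_J$, in the weak sense. For $\beta=0$ this is the equation
of Ref.~\cite{GMU}.

Let $\bar\phi$ be the spatial mean of $\phi$. The linewidth is defined by phase
diffusion,
\begin{equation}
D=\lim_{\tau\to\infty}\frac{{\rm Var}\,\bar\phi(\tau)}{2\tau},\qquad
\delta f=\frac{\omega_pD}{\pi},
\end{equation}
which is the full width at half power of a narrow line. The same $D$ describes
the edge phase, since the other spatial modes are damped and $|\sin\phi|\le1$.
The slopes $\omega_\gamma,\omega_h$ of the mean frequency $\omega$ are long-time
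linear responses: small changes $\delta\gamma,\delta h$, switched on smoothly
during $0<t<1$, shift $\langle\bar\phi(\tau)\rangle$ to first order by
$(\omega_\gamma\delta\gamma+\omega_h\delta h)\tau+o(\tau)$. With
$R_0=\Phi_0\omega_p/2\pi J_cW\lambda_J$,
\begin{equation}
R_D=R_0\frac{\omega_\gamma}{L},\quad R_H=R_0\,\omega_h,\quad
R_S=R_0\frac{\omega}{\gamma L},\quad
\delta f_0=\frac{\omega_p}{\pi}\,\frac{\Theta\gamma\,\omega_\gamma^2}{\omega L}.
\label{units}
\end{equation}

We first derive the {\em lower bound}. It assumes only that $L\ge\pi$ and that
the limits defining $D$, $\omega_\gamma$ and $\omega_h$ exist. Let
${\cal L}=\partial_t^2+\alpha\partial_t-\partial_x^2-\beta\partial_x^2\partial_t
+\cos\phi$ be the linearization along the noisy trajectory. For a bounded
nonanticipating force $g(x,t)$, let $\eta_g$ solve ${\cal L}\eta_g=g$ with zero
initial and boundary data. Such a force amounts to a shift of $n_1$, so Gaussian
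integration by parts \cite{Nualart} gives
\[
\sqrt{2\alpha\Theta}\,\langle\bar\eta_g(\tau)\rangle
=\Big\langle\bar\phi(\tau)\int_0^\tau\!\!\int_0^L g\,n_1\,dx\,dt\Big\rangle .
\]
The It\^o integral has mean zero and variance $\iint\langle g^2\rangle$. Hence
\begin{equation}
2\alpha\Theta\,\langle\bar\eta_g(\tau)\rangle^2\le
{\rm Var}\,\bar\phi(\tau)\int_0^\tau\!\!\int_0^L\langle g^2\rangle\,dx\,dt .
\label{cs}
\end{equation}

Let $\chi(t)$ rise smoothly from 0 to 1 during $0<t<1$. Take numbers $a,b$ and a
function $u(x)$ with bounded $u''$, $\bar u=0$ and $u'(0)=u'(L)=b$, and choose
$g=a\chi-{\cal L}(u\chi)$. Then $\eta_g+u\chi$ is exactly the linear response to
$\delta\gamma=a\chi$ and $\delta h=b(\chi+\beta\dot\chi)$, and it has the same
spatial mean as $\eta_g$. For $t>1$ the force is $a+u''-u\cos\phi$. Dividing
Eq.~(\ref{cs}) by $2\tau^2$ and letting $\tau\to\infty$ gives
\begin{equation}
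\alpha\Theta\,(a\omega_\gamma+b\omega_h)^2\le
D\int_0^L\big(|a|+|u''|+|u|\big)^2dx .
\label{var}
\end{equation}

The function $u$ can be confined to the edges. Put
$u_0(x)=\int_x^{\pi/2}\sin(y-x)\cos y\,dy$ for $x\le\pi/2$, and $u_0=0$ beyond.
On $[0,\pi/2]$ we have $u_0''+u_0=\cos x$ and $0\le u_0\le\cos x$, so
$|u_0''|+|u_0|=\cos x$. Also $u_0'(0)=-\pi/4$. For
$u=(4b/\pi)[u_0(L-x)-u_0(x)]$ the integral in Eq.~(\ref{var}) is
\[
a^2L+\frac{16}{\pi}|ab|+\frac8\pi b^2\le
\Big(1+\sqrt{8/\pi L}\Big)\Big(a^2L+\frac8\pi b^2\Big).
\]
The choice $a=0$ gives $D\ge\pi\alpha\Theta\omega_h^2/8$, that is,
\begin{equation}
\delta f\ \ge\ \alpha\omega_p\,\frac{k_BT}{E_0}\,\omega_h^2 .
\label{floor}
\end{equation}
The choice $a=\omega_\gamma/L$, $b=\pi\omega_h/8$ gives
\begin{equation}
\delta f\ \ge\ \frac{4\pi k_BT}{\Phi_0^2R}\;
\frac{R_D^2+(\pi/8L)\,R_H^2}{1+\sqrt{8/\pi L}},
\label{mixed}
\end{equation}
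where $R=R_0/\alpha L$ is the quasiparticle resistance. Both inequalities hold
at any temperature, field, bias and damping, for regular or chaotic fluxon
motion. Equation~(\ref{floor}) also holds for any bias profile $\gamma(x)$.

We now turn to the {\em linewidth of a dense chain}, to first order in $T$. Let
$\Gamma=\alpha+\beta\omega^2$ be the loss at the Josephson frequency, and put
\[
\rho=\frac1{\Gamma\omega},\qquad \kappa_0=\frac\rho\Gamma,\qquad
\epsilon=\rho\,(1+\Gamma^{-2}).
\]
The flux-flow step lies at $\omega\approx h$ and, for $\Gamma\ll\omega$, has
width of order $\Gamma$ and height about $\rho/2$. We assume
\begin{equation}
1/L\le\Gamma\le\omega,\qquad h\ge\omega+\Gamma/10,\qquad\epsilon\le\epsilon_0,
\label{cond}
\end{equation}
with $\epsilon_0$ a small absolute constant. The second condition admits all
chain velocities $v=\omega/h$ up to and including the steep part of the step.
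Below, $c$, $C$ and the constants in $O(\cdot)$ are absolute unless stated
otherwise. In particular, they do not depend on $L$.

All oscillating quantities will be eliminated with one Green function. Let
$z=\lambda+in\omega$, with integer $n\ne0$, ${\rm Re}\,\lambda\ge0$ and
$|{\rm Im}\,\lambda|\le\omega/2$. The Neumann Green function $G_z$ of
$z^2+\alpha z-(1+\beta z)\partial_x^2$ is the sum over mirror images of
$e^{-\mu|x-y|}/[2\mu(1+\beta z)]$. Here $\mu^2=A/B$, $A=z+\alpha$ and
$B=\beta+1/z$. Since $A$ and $B$ lie in the right half-plane, we have
$|\mu(1+\beta z)|\ge|z|$ and, by concavity of the cosine,
\[
{\rm Re}\,\mu\ge\frac{|\mu|}2\Big(\frac\alpha{|A|}+\frac\beta{|B|}\Big)
=\frac{\alpha+\beta|\mu|^2}{2\sqrt{|AB|}} .
\]
Also $|\mu|\ge\omega/\sqrt6$. If $\beta|z|\le1$ then $|AB|\le6$, and otherwise
$|B|\le2\beta$. In either case ${\rm Re}\,\mu\ge\Gamma/30$, so
$|G_z(x,y)|\le Ce^{-c\Gamma|x-y|}/|n|\omega$.

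Put $s=\omega t$ and write $\langle\cdot\rangle_s$ for the average over a
period. Let ${\cal G}_\lambda$ act as $G_z$ on the $n$th harmonic in $s$ and
annihilate the zeroth. For a kernel $K$, write $K\prec a$ if
$\|K(x,y)\|\le Ca\Gamma e^{-c\Gamma|x-y|}$, the norm being that of an operator
on continuous periodic functions of $s$. Products of kernels obey the product of
the bounds, with a smaller $c$, and Neumann series converge for small $a$. Since
$\sum n^{-2}<\infty$,
\begin{equation}
{\cal G}_\lambda\prec\rho,\qquad
{\cal G}_\lambda-{\cal G}_0\prec|\lambda|\kappa_0\quad(|\lambda|\le\omega).
\label{green}
\end{equation}
The second bound follows, with $z_0=in\omega$, from
$G_z-G_{z_0}=-\lambda G_z(z+z_0+\alpha-\beta\partial_x^2)G_{z_0}$, using the
equation for $G_{z_0}$, $\beta|\mu|^2\le|A|$ and $\beta\le1/\Gamma$.

The noiseless flux-flow state is $\phi=s+\theta(x)+\psi(x,s)$, where $\psi$ is
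periodic with zero average. With $k=\theta'$ and $j=\gamma-\alpha\omega$,
Eq.~(\ref{sg}) becomes
\begin{equation}
\psi=-{\cal G}_0\sin(s+\theta+\psi),\qquad
k'=S-j,\qquad S=\langle\sin\phi\rangle_s,\qquad k(0)=k(L)=h .
\label{state}
\end{equation}
For every $\theta$ the first equation is a contraction, and $\psi,S=O(\rho)$.
A constant added to $\theta$ only shifts time, so $S$ is a functional of $k$.
The map $k\mapsto h+\int_0^x(S-\bar S)$ is continuous with precompact range.
By Schauder's theorem a state exists for each $\omega$, with
$\gamma=\alpha\omega+\bar S$. What follows applies to every such state.

Put $w=\cos\phi$ and
\[
{\cal R}_\lambda=(1+{\cal G}_\lambda w)^{-1}{\cal G}_\lambda,\qquad
K_\lambda=\langle w{\cal R}_\lambda w\rangle_s\prec\rho,\qquad
\Sigma_\lambda=\langle w\rangle_s-K_\lambda .
\]
A variation $\eta(x)$ of $\theta$ changes $S$ by $\Sigma_0\eta$. Since
$\Sigma_0$ annihilates constants, $\langle w\rangle_s=\int K_0(x,y)dy$ and
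\begin{equation}
(\Sigma_0\eta)(x)=\int M(x,y)\,\eta'(y)\,dy,\qquad M\prec\kappa_0 .
\label{M}
\end{equation}
Here $M(x,y)$ is $\int_0^yK_0(x,y')dy'$ for $y<x$ and $-\int_y^LK_0(x,y')dy'$
for $y>x$. If ${\cal R}$ and ${\cal R}^0$ are built from two pairs
$({\cal G},w)$ and $({\cal G}^0,w^0)$, then
\begin{equation}
{\cal R}-{\cal R}^0=(1-{\cal R}^0w^0)({\cal G}-{\cal G}^0)(1-w{\cal R})
-{\cal R}^0(w-w^0){\cal R}.
\label{res}
\end{equation}
In particular, $K_\lambda-K_0\prec|\lambda|\kappa_0$ for $|\lambda|\le\omega$.

Next we compare the junction with a uniform chain. On the whole line, the same
construction with constant $k$ gives a constant supercurrent $J(k)$ and a
convolution kernel $M^0$. By Eq.~(\ref{M}), $\int M^0=J'(k)$. Fix
$x_0\in[0,L]$, and mark by a superscript 0 the chain with
$\theta^0=\theta(x_0)+k(x_0)(x-x_0)$. Outside the junction, extend $\theta$ by
$\theta^0$, and $\psi$ and ${\cal G}$ by zero. Choose $m=c\Gamma$ so that all
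kernels decay at least as $e^{-8m|x-y|}$. Let $d(x)$ be the distance to the
exterior of the junction, and put
\[
{\cal E}(x_0)=e^{-md(x_0)}+\frac1\Gamma\int_0^Le^{-m|y-x_0|}|k'(y)|\,dy,\qquad
U(x)={\cal E}(x_0)\,e^{2m|x-x_0|}.
\]
Integrating $k'$ twice gives $|\theta-\theta^0|\le CU$. The image formula gives
$\|({\cal G}-{\cal G}^0)(x,y)\|\le C\rho\Gamma U(x)e^{-7m|x-y|}$. Subtracting
the two equations for $\psi$, in the supremum norm weighted by $1/U$, gives
$|\psi-\psi^0|\le C\rho U$. Equation~(\ref{res}) then yields
$|K_0-K_0^0|\le C\rho\Gamma U(x)e^{-4m|x-y|}$. Therefore
\begin{equation}
|S(x_0)-J(k(x_0))|\le C\rho\,{\cal E}(x_0),\qquad
\Big|\int M(x,x_0)\,dx-J'(k(x_0))\Big|\le C\kappa_0\,{\cal E}(x_0).
\label{local}
\end{equation}

This controls the density profile at any length. Write $k'=J(k)-j+E$ with
$|E|\le C\rho{\cal E}$. Multiply by ${\rm sgn}[J(k)-j]$ and integrate. The left
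side vanishes because $k(0)=k(L)$, so $\int|J(k)-j|\le\int|E|$. Hence
$\int|k'|\le2\int|E|\le C\kappa_0(1+\Gamma^{-1}\int|k'|)$. As
$\kappa_0/\Gamma\le\epsilon$,
\begin{equation}
\int_0^L|k'|\,dx\le C\kappa_0,\qquad |k-h|\le C\epsilon\Gamma,\qquad
\int_0^L{\cal E}\,dx\le C/\Gamma .
\label{tv}
\end{equation}

We also need $J'$ with small relative error. For the uniform chain
$\psi=\Psi(s+kx)$. Put $F=\sin(s+\Psi)$, $X=k^2-\omega^2$,
$Y_n=\alpha+\beta n^2k^2$ and $\Delta=k-\omega\ge\Gamma/20$. The harmonics obey
$\Psi_n=-F_n/d_n$, with $d_n=n^2X+in\omega Y_n$. The identity
$\langle F(1+\Psi')\rangle_s=0$ gives
\[
J=\sum_{n\ne0}j_n|F_n|^2,\qquad \frac1{j_n}=\frac{n^2X^2}{\omega Y_n}+\omega Y_n .
\]
Here $j_n\le j_1$, $|d_n|\ge1/\rho$, and the logarithmic $k$ derivatives of
$j_n$ and $d_n$ are $O(1/\Delta)$. In mean square, therefore,
$F-\sin s=O(\rho)$ and $\partial_kF=O(\rho/\Delta)$. It follows that
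$J'=j_1'/2+O(\rho j_1/\Delta)$. Moreover,
\[
\Big(\frac1{j_1}\Big)'=\frac{X^2}{\omega Y_1}
\Big(\frac{2X'}X-\frac{Y_1'}{Y_1}\Big)+\omega Y_1'
\ge\frac{X^2}{\omega Y_1\Delta}\ge\frac c{j_1\Delta},
\]
because $Y_1'/Y_1\le X'/X$, $X'/X\ge1/\Delta$ and
$\omega Y_1=\omega\Gamma+\beta\omega X\le11X$. Since also
$|j_1''|\le Cj_1/\Delta^2$, Eq.~(\ref{tv}) gives, throughout the junction,
\begin{equation}
-J'(k(x))=\kappa\,[1+O(\epsilon)],\qquad \kappa=-\partial_hJ_1(h,\omega)>0 .
\label{kappa}
\end{equation}
The function $J_1=j_1/2$ is the Eck peak \cite{Eck},
\begin{equation}
J_1(h,\omega)=\frac12\,
\frac{\omega(\alpha+\beta h^2)}{(h^2-\omega^2)^2+\omega^2(\alpha+\beta h^2)^2}.
\label{eck}
\end{equation}

Now we add weak noise. Let $Z(x,s)$ be a periodic solution of the adjoint
equation ${\cal L}^\dagger Z=0$ with Neumann conditions, and put
$r=\langle Z\rangle_s$. For a perturbation $\zeta$ driven by a force $g$ and a
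field change $\delta h$, integration by parts gives
\[
\frac{d{\cal B}}{dt}=\int Zg\,dx+[Z]_0^L\,\delta h,\qquad
{\cal B}(\zeta)=\int(Z\zeta_t-Z_t\zeta+\alpha Z\zeta+\beta Z_x\zeta_x)\,dx .
\]
If the state is stable, all Floquet components except the time shift $\phi_s$
decay, and ${\cal B}$ vanishes on them. The phase shift is then ${\cal B}/N$,
where $N={\cal B}(\phi_s)$. Thus, to first order in $\Theta$,
\begin{equation}
\omega_\gamma=\frac1N\int r\,dx,\qquad\omega_h=\frac{r(L)-r(0)}N,\qquad
D=\frac\Theta{N^2}\int\langle\alpha Z^2+\beta Z_x^2\rangle_s\,dx .
\label{adj}
\end{equation}

The oscillating part of $Z$ is $-{\cal R}_0^\dagger wr$. The averaged equation
is $\int(r'\eta'+r\Sigma_0\eta)\,dx=0$ for all $\eta$. By Eq.~(\ref{M}) it reads
\begin{equation}
r'(y)=-\int r(x)M(x,y)\,dx .
\label{r}
\end{equation}
For $p=r'/r$ this is $p(y)=-\int M(x,y)\exp(\int_y^xp)\,dx$, a contraction on
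the ball $\sup|p|\le m$. So there is a positive solution $r$, with
$|p|\le C\kappa_0$. Since $r$ varies slowly on the scale $1/\Gamma$, weighting
by $r$ preserves all kernel bounds, and $Z=r[1+O(\rho)]$.

Subtracting 1 from the exponential, we can write $p=-\int M\,dx+{\cal T}p$,
with a kernel ${\cal T}\prec\epsilon$. By Eqs.~(\ref{local})--(\ref{kappa}),
$-\int M\,dx$ equals $\kappa$ plus two errors. One is $O(\epsilon\kappa)$
uniformly and the other is $O(\epsilon)$ in $L^1$. The operator ${\cal T}$ has
norm $O(\epsilon)$ in both spaces, so $p$ has the same form. Hence
\begin{equation}
r(x)=r(L)\exp\{-\kappa(L-x)[1+O(\epsilon)]+O(\epsilon)\}.
\label{profile}
\end{equation}
Integration gives
\begin{equation}
\frac{L\int r^2}{(\int r)^2}=\frac{\kappa L}2\coth\frac{\kappa L}2\,[1+O(\epsilon)],
\qquad
P\equiv\frac{R_H}{R_D}=\frac{L\int pr}{\int r}=\kappa L+O(\epsilon)(1+\kappa L).
\label{ratio}
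\end{equation}
The function $(P/2)\coth(P/2)$ is at least $\max(1,|P|/2)$ and has bounded
slope. We may therefore replace $\kappa L$ by $P$ in the first relation.

It remains to evaluate the integral in $D$. Let $g_n$ be the harmonics of $wZ$.
Multiplying the $n$th harmonic of the adjoint equation by $Z_n^*$ and taking
the imaginary part gives
\[
\omega\int(\alpha|Z_n|^2+\beta|Z_n'|^2)\,dx
=-\frac1n\,{\rm Im}\iint g_n^*(x)G_{in\omega}(x,y)g_n(y)\,dx\,dy .
\]
Since $wZ=r\cos(s+\theta)+O(\rho r)$, the sum over $n\ne0$ is
\[
-\frac12\,{\rm Im}\iint r(x)e^{-i\theta(x)}G_{i\omega}(x,y)e^{i\theta(y)}r(y)
\,dx\,dy+O(\rho^2)\int r^2 .
\]
Replacing $r(y)$ by $r(x)$ costs $O(\epsilon\rho)\int r^2$. By Eq.~(\ref{state}),
$S=-\frac12{\rm Im}(e^{-i\theta}G_{i\omega}e^{i\theta})+O(\rho^2)$. The sum is
therefore $\int r^2S=\int r^2(j+k')$, up to $O(\epsilon\rho)\int r^2$. The terms
$\int r^2k'=-2\int pr^2(k-h)$ and $\beta\omega\int r'^2$ are both
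$O(\kappa_0^2)\int r^2$, and $\kappa_0^2\le\epsilon\rho$. Adding the zeroth
harmonic, we get
\[
\omega\int\langle\alpha Z^2+\beta Z_x^2\rangle_s\,dx
=[\gamma+O(\epsilon\rho)]\int r^2dx .
\]
We combine this with Eqs.~(\ref{units}), (\ref{adj}) and (\ref{ratio}).
{\em Every stable flux-flow state that satisfies Eq.~(\ref{cond}) and
$\gamma\ge\rho/10$ has, to first order in $T$, the linewidth}
\begin{equation}
\delta f=\delta f_0\,\frac P2\coth\frac P2\,[1+O(\epsilon)]
=\frac{2\pi k_BT}{\Phi_0^2}\,\frac{R_DR_H}{R_S}\,
\coth\frac{R_H}{2R_D}\,[1+O(\epsilon)],
\label{main}
\end{equation}
{\em with an error uniform in the length.}

We next show that the state is {\em stable} in each of two cases.
\begin{itemize}
\item[(i)] $\alpha\ge C_0\kappa_0$, where $C_0$ is an absolute constant.
\item[(ii)] $\alpha\ge a_0\kappa_0$ for any prescribed $a_0>0$, provided that
$\nu=\epsilon+\Gamma/\omega+1/\Gamma L$ is below a threshold depending only on
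$a_0$.
\end{itemize}
In both cases $\gamma=\alpha\omega+O(\rho)\ge\rho$, so Eq.~(\ref{main}) applies.

The term $\cos\phi$ is a compact perturbation of a damped wave equation, so it
suffices to examine Floquet exponents $\lambda$ with ${\rm Re}\,\lambda\ge0$ and
$|{\rm Im}\,\lambda|\le\omega/2$. The zeroth harmonic $\eta\ne0$ of a Floquet
function satisfies, with Neumann conditions,
\begin{equation}
(\lambda^2+\alpha\lambda)\eta-(1+\beta\lambda)\eta''+\Sigma_\lambda\eta=0 .
\label{floq}
\end{equation}
For $\lambda\ne0$, normalize $\int|\eta|^2=1$, multiply by $\eta^*/\lambda$,
integrate, and take the real part. This gives
\begin{equation}
{\rm Re}\,\lambda+\alpha\le-{\rm Re}\,
\frac{(\eta,\Sigma_\lambda\eta)}\lambda\le\frac{C\rho}{|\lambda|}.
\label{high}
\end{equation}

For $|\lambda|\le\Gamma$ we use instead the scalar product $(\cdot,\cdot)_r$
with weight $r$, and put $(\eta,\eta)_r=1$ and $Q=\int r|\eta'|^2$. By
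Eq.~(\ref{r}),
\[
(\eta,-\eta''+\Sigma_0\eta)_r=Q+\iint r(x)M(x,y)[\eta^*(x)-\eta^*(y)]\eta'(y)
\,dx\,dy=Q\,[1+O(\kappa_0/\Gamma)].
\]
At $\lambda=0$ this forces $\eta$ to be constant, which is the time shift.
Otherwise Eq.~(\ref{floq}) gives
\[
\lambda+\alpha+\Pi+Q(\beta+1/\lambda)[1+O(\kappa_0/\Gamma)]=0,\qquad
\Pi=\Big(\eta,\Big[\frac{K_0-K_\lambda}\lambda-\beta\Sigma_0\Big]\eta\Big)_r
=O(\kappa_0).
\]
The modulus and the real part of this equation yield
\begin{equation}
Q\le C|\lambda|(|\lambda|+\alpha+\kappa_0),\qquad
\alpha+{\rm Re}\,\Pi\le C\frac{\kappa_0}\Gamma(|\lambda|+\alpha+\kappa_0).
\label{low}
\end{equation}
By Eqs.~(\ref{high}) and (\ref{low}), a nonzero exponent requires
$\alpha\le C\kappa_0$. This excludes it in case (i).

The zero exponent is simple if $N\ne0$. To find $N$, note that
$e^{-\lambda t}{\cal L}e^{\lambda t}$ maps $1-{\cal R}_\lambda w$ to
$\lambda^2+\alpha\lambda+\Sigma_\lambda1$, and that $1-{\cal R}_0w=\phi_s$.
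Pairing with $Z$ and differentiating at $\lambda=0$ gives
\begin{equation}
1/\omega_\gamma=N\Big/\!\int r\,dx=\alpha+\Pi_0 ,
\label{N}
\end{equation}
where $\Pi_0$ is $\Pi$ for constant $\eta$ and $\lambda\to0$. As
$\Pi_0=O(\kappa_0)$, case (i) is proved.

In case (ii) we may assume $\alpha<C_0\kappa_0$. By Eq.~(\ref{high}),
$|\lambda|\le C\Gamma/a_0$. In $K_\lambda$ we replace ${\cal R}_\lambda$ by
${\cal G}_\lambda$, $w$ by $\cos(s+\theta)$, and $\theta(x)-\theta(y)$ by
$h(x-y)$, and we drop the mirror images. The result is a convolution with symbol
\[
\hat K_\lambda(q)=\frac14\sum_\pm
\frac1{z_\pm^2+\alpha z_\pm+(1+\beta z_\pm)(q\pm h)^2},\qquad
z_\pm=\lambda\pm i\omega .
\]
By Eqs.~(\ref{green}) and (\ref{tv}), the error in the kernel is at most
$C\rho\Gamma e^{-c\Gamma|x-y|}(\epsilon+e^{-c\Gamma d(x)})$. By Eq.~(\ref{res}),
the same holds for $(K_\lambda-K_0)/\lambda$ with $\kappa_0$ in place of $\rho$.

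Suppose first that $|\lambda|\le c_1\Gamma$, with $c_1$ small. Then
$\sqrt Q\le C(c_1+\nu)\Gamma$ by Eq.~(\ref{low}), and
$\max r|\eta|^2\le1/L+\sup|p|+2\sqrt Q\le C(c_1+\nu)\Gamma$. So the edge terms,
the replacement of $\eta(y)$ by $\eta(x)$, and the term $\beta\Sigma_0$ each
change $\Pi$ by $O(c_1+\nu)\kappa_0$. Since
$-\partial_\lambda\hat K_\lambda(0)=\partial_\omega J_1+O(c_1\kappa_0)$ in this
disk,
\begin{equation}
\Pi=\partial_\omega J_1+O(c_1+\nu)\kappa_0,\qquad
\Pi_0=\partial_\omega J_1+O(\nu\kappa_0).
\label{Pi}
\end{equation}
For $\omega\le h$, Eq.~(\ref{eck}) gives
$\partial_\omega J_1\ge-J_1/\omega\ge-\nu\kappa_0$. Thus $N\ne0$, and
Eq.~(\ref{low}) requires $a_0\le C(c_1+\nu)$. This is false once $c_1$ and $\nu$
are small compared with $a_0$. We fix such a $c_1$.

Suppose finally that exponents with $c_1\Gamma\le|\lambda|\le C\Gamma/a_0$ exist
along a sequence with $\nu\to0$. By Eq.~(\ref{high}),
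$\lambda=i\Omega+o(\Gamma)$, where we may take $\Omega>0$. With
$\int|\eta|^2=1$, Eq.~(\ref{floq}) gives
$\|\eta''+\Omega^2\eta\|_2=o(\Gamma^2)$. The function
$|\eta|^2+|\eta'/\Omega|^2$ therefore has a bounded integral and total variation
$o(\Gamma)$. As $\Gamma L\to\infty$, it is $o(\Gamma)$ everywhere. We can thus
cut $\eta$ off smoothly within $1/\Gamma$ of the ends, changing it by $o(1)$ in
norm and keeping the estimate of $\eta''+\Omega^2\eta$. By Plancherel's theorem
its Fourier transform then concentrates within $o(\Gamma)$ of $q=\pm\Omega$.
There
\[
-2\,{\rm Im}\,\hat K_{i\Omega}(q)=J_1(h+q,\omega+\Omega)-J_1(h-q,\omega-\Omega).
\]
In this range
$J_1(k,\omega')=(\rho/2)[1+4(k-\omega')^2/\Gamma^2]^{-1}+o(\rho)$ uniformly. The
two detunings are $h-\omega\mp(\Omega-q)$, and at $q=\pm\Omega$ the first is no
larger in modulus than the second. The difference is therefore at least
$-o(\rho)$. Since $\langle w\rangle_s$ is real, the first inequality in
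Eq.~(\ref{high}) gives $\alpha\le o(\kappa_0)$. This contradiction proves case
(ii).

We now discuss what these results mean. The fluxons enter at $x=L$. According to
Eq.~(\ref{profile}), only noise acting within a distance $1/\kappa$ of that edge
leaves a lasting phase shift. Deformations created further downstream are
carried out of the junction with the chain. For $\kappa L\ll1$ the whole
junction averages the noise, and Eq.~(\ref{main}) reduces to
Eq.~(\ref{lumped}). For $\kappa L\gg1$ additional length does not help, and the
line is broader than $\delta f_0$ by the unbounded factor $R_H/2R_D$. Hence
Eq.~(\ref{lumped}) is not universal, and no field noise is needed for $R_H$ to
enter the linewidth.

The formula can also be written in terms of junction parameters. In case (ii),
Eqs.~(\ref{N}) and (\ref{Pi}) give
\begin{equation}
D=\frac{\alpha\Theta\,\kappa}{2(\alpha+\partial_\omega J_1)^2}\,
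\coth\frac{\kappa L}2\,[1+O(\nu/a_0)] .
\end{equation}
On the step $\partial_\omega J_1\approx\kappa$, so
$R_D/R_S\approx\alpha/(\alpha+\kappa)$, which can be of order $a_0$. Case (ii)
thus includes arbitrarily steep steps. For $\beta=0$, case (i) holds
automatically and $D=(\Theta\kappa/2\alpha)\coth(\kappa L/2)\,[1+O(\epsilon)]$.
Away from the step, $h-\omega\gg\alpha$, this becomes
\begin{equation}
\frac{\delta f}f\simeq\frac{16k_BT}{E_0}\,\frac1{h^5(1-v^2)^3}\,
\coth\frac{\alpha vL}{h^4(1-v^2)^3}.
\label{gmu}
\end{equation}
This is the spectral counterpart of the result of Ref.~\cite{GMU}. It supports
the conclusion drawn there that a softer chain gives a broader line. However,
the width is linear in $T$, and it saturates with $L$ instead of growing as
$\sqrt L$.

Some numbers indicate the size of the effect. For the high-$J_c$ parameters of
Ref.~\cite{GMU} ($J_c=8$~kA/cm$^2$, $W=3\,\mu$m, $\lambda_J=4\,\mu$m,
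$\alpha=0.02$, $T=4.2$~K), we have $k_BT/E_0=2.3\times10^{-5}$. On a flux-flow
step $\omega_h\approx1$. Assuming $\omega_p=10^{12}$~s$^{-1}$,
Eq.~(\ref{floor}) gives a floor of about $0.45$~MHz, however long the junction
and however small $R_D$. This is of the order of the $0.75$~MHz reported in
Ref.~\cite{Kosh95}. Equation~(\ref{mixed}) shows further that a fit by
$(R_D+\sigma R_H)^2/R$ must return $|\sigma|\ge\sqrt{\pi/8L}$ as $R_D\to0$ in a
long junction, up to the factor in its denominator. As an example of
Eq.~(\ref{main}), take $\alpha=0.02$, $\beta=0.01$, $\omega=10$, $h=10.3$ and
$L=100$. Then $\kappa\approx0.06$, and the line is about three times broader
than $\delta f_0$. Here $\epsilon\approx0.2$. We have not evaluated the absolute
constants, so this example is only illustrative.

The two results have different ranges. The bounds (\ref{floor}) and
(\ref{mixed}) hold for all parameters of Eq.~(\ref{sg}) with $L\ge\pi$.
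Equation~(\ref{main}) is the coefficient of $T$ as $T\to0$ at fixed $L$, and it
needs damped cavity waves. For $\beta=0$ and $\alpha\le1$ this means
$\alpha^3\omega\gg1$. The underdamped window $\alpha h\ll2$ considered in
Ref.~\cite{GMU} is therefore reached by Eq.~(\ref{main}) only when surface
losses are present. Without them we have proved only the bounds in that window.
An external load, shot noise and technical noise of the control line are not
included in the model.

\end{document}
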